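\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}^d}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\For}{For}

\title[Forest volumes and samples from branching processes]{Forest volumes and the coalescent structure of samples from multitype branching processes}
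\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Johnston and Lambert on the genealogy of uniform and Poisson samples from multitype continuous-state branching processes. We compute the expected volume, discounted by the population size, of the set of samples with a given ancestral forest. The computation uses only the branching property on small intervals and an induction on the height of the forest. Both sampling formulas follow at once. Letting time tend to zero in the same identity yields the multitype $\Lambda$-coalescent rates. No moment assumptions are made.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Forest volumes}
Let $Z$ be a continuous-state branching process (CSBP) with $d$ types. Johnston and Lambert \cite{JL} solved the following problem.
\begin{quote}
Choose particles from the time $T$ population, either uniformly or by a Poisson process, and record their ancestors at finitely many earlier times. What is the law of the resulting forest?
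\end{quote}
We approach it through a question in which nothing is sampled.
\begin{quote}
Given a forest $\Hc$, what is the Lebesgue measure $\Vol(\Hc)$ of the set of tuples of time $T$ particles whose ancestry is $\Hc$?
\end{quote}
Given the population, and on the event that the sample has a prescribed size, either kind of sample has constant density. So it is enough to know the expectation of $e^{-\ip{\lambda}{Z(T)}}\Vol(\Hc)$, and this turns out to be easy to compute.

\subsection{A quick example}
Take $d=1$, so that $P_x[e^{-\lambda Z(T)}]=e^{-xu(\lambda)}$ for some function $u$. Let $\Vol$ be the volume of the $k$-tuples with a single time $0$ ancestor. Cut $(0,x)$ into $N=2^n$ equal intervals, and let $M_1,\ldots,M_N$ be the masses of their descendants. These masses are independent, and $\sum_i M_i^k$ decreases to $\Vol$ as $n\to\infty$. Hence, for $\lambda>0$,
\[
P_x\big[e^{-\lambda Z(T)}\Vol\big]=\lim_{n\to\infty}Ne^{-(x-x/N)u(\lambda)}(-\partial_\lambda)^ke^{-xu(\lambda)/N}=xe^{-xu(\lambda)}(-1)^{k-1}u^{(k)}(\lambda).
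\]
Multiplying by $\lambda^k/k!$ gives the probability that a Poisson sample of rate $\lambda$ consists of $k$ particles with a common ancestor. Integrating instead against $\lambda^{k-1}\dd\lambda/(k-1)!$ gives the corresponding probability for a uniform sample. For a general forest we repeat this calculation once at each internal vertex.

\subsection{The distributional and local results}
We prove the Poissonization theorem, the two forest formulas and the merger rate theorem of \cite{JL}. These are Theorems 2.3, 3.3, 3.4 and 4.2 there; numbering and comparisons refer to the arXiv version of December 2019. No result of that paper is used.

The proof of the forest formulas in \cite{JL} has four stages. The ancestors of a Poisson sample are shown to form Poisson processes. They are organised into a time-inhomogeneous Galton--Watson process. The law of its forest is found up to combinatorial constants. Finally, the constants are identified with the Fa\`a di Bruno formula of \cite{JP}. We replace all four stages by Lemma \ref{lem:one} and an induction, in which no combinatorial constant appears.

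The merger rates are obtained in \cite{JL} by differentiating in time under an integral over all sampling rates. Justifying this exchange takes some care, since $u(t,\lambda)$ may be bounded in $\lambda$ for every $t>0$. We avoid that integral. The volume formula is a Laplace transform, so the continuity theorem applies to it, and tightness follows from Chebyshev's inequality.

\subsection{Discussion of related work}
The sampling formulas and the rates are due to Johnston and Lambert; our contribution is the route to them. The description of CSBP genealogies by subordinators is that of Bertoin and Le Gall \cite{BLG}. For one type, Poisson samples were studied by Foucart, Ma and Mallein \cite{FMM}, and \cite{JL} attributes the local rates to Labb\'e \cite{Lab}.

Lemma \ref{lem:one} is a form of the Palm formula for completely random measures, and we claim no novelty for it. Such formulas, together with the gamma integral, are the usual way to find the partition sampled from a normalised subordinator; see Pitman \cite{Pit} and James, Lijoi and Pr\"unster \cite{JLP}. We borrow from that literature the device of differentiating Laplace transforms on small disjoint sets. Hierarchies of random measures are treated by Camerlenghi, Lijoi, Orbanz and Pr\"unster \cite{CLOP}, and nested partitions from composed subordinators by James \cite{Jam}.

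Exponential discounting also underlies the spine method for sampling from Galton--Watson trees; see \cite{AHP} for the multitype case. Multitype $\Lambda$-coalescents are classified in \cite{JKR}. Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP} connect them with multitype CSBPs by another method, based on frequency processes and moment duality.

\subsection{Overview}
\begin{itemize}
\item Sections \ref{sec:po}, \ref{sec:dist} and \ref{sec:local} state the Poissonization theorem, the forest formulas and the merger rates.
\item Sections \ref{sec:poproof}, \ref{sec:distproof} and \ref{sec:localproof} prove them, in the same order.
\end{itemize}

\section{The Poissonization theorem}\label{sec:po}

We use the multi-index notation $|k|$, $k!$, $z^k$, $D^k$, and write $\ee_1,\ldots,\ee_d$ for the unit vectors and $\ind$ for their sum. The relation $z\succ k$ means that $z_i>0$ whenever $k_i>0$. By convention $0^0=1$ and $0\cdot\infty=0$.

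A \emph{population} is a Borel subset $\Zc$ of $\{1,\ldots,d\}\times(0,\infty)$ of finite Lebesgue measure. Its type $i$ part is $\Zc_i$, and $Z=\Leb(\Zc)\in\Rp$ is the vector of the measures of these parts. For a non-zero multi-index $k$, let $\Zc^k=\prod_i\Zc_i^{k_i}$ be the set of arrays $\bb=(b_{i,j}:i\le d,\ j\le k_i)$ with $b_{i,j}\in\Zc_i$. We call Lebesgue measure on $\Zc^k$ \emph{volume}. Its total mass is $Z^k$.

Let $\Zc$ be a random population under $P$. We extend $P$ in two ways.
\begin{itemize}
\item Under $\P^k$, on the event $\{Z\succ k\}$, the array $\bb$ is uniform on $\Zc^k$.
\item Under $\Q^\lambda$, where $\lambda\in\Rp$, row $i$ of $\bb$ lists in uniform random order the $\Sc_i$ points of a Poisson process of rate $\lambda_i$ on $\Zc_i$. The rows are independent given $\Zc$.
\end{itemize}
Let $\pi^k$ be the product measure on $\Rp$ whose $i^{\text{th}}$ factor is $k_i\,\dd\lambda_i/\lambda_i$ if $k_i>0$, and $\delta_0$ if $k_i=0$.

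\begin{thm}[{\cite[Theorem 2.3]{JL}}]\label{thm:po}
For every event $A$ of the extended space,
\begin{equation}\label{eq:po}
\P^k(A,Z\succ k)=\int\pi^k(\dd\lambda)\,\Q^\lambda(A,\Sc=k).
\end{equation}
No other measure on $\{\lambda\succ k\}$ satisfies this identity for all populations and events.
\end{thm}

The uniqueness assertion of \cite{JL} has to be read in this way. A single deterministic population imposes only one linear condition on the measure, and mass outside $\{\lambda\succ k\}$ does not affect the integral.

\section{The distributional approach}\label{sec:dist}

\subsection{Multitype CSBPs}
As in \cite{JL}, a CSBP is an $\Rp$-valued Markov process with
\[
P_x\big[e^{-\ip{\theta}{Z(t)}}\big]=e^{-\ip{x}{u(t,\theta)}},\qquad x,\theta\in\Rp.
\]
Its Laplace exponent satisfies $u(s,u(t,\theta))=u(s+t,\theta)$ and
\begin{equation}\label{eq:ode}
\partial_tu(t,\theta)=-\psi(u(t,\theta)),\qquad u(0,\theta)=\theta,
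\end{equation}
where
\begin{equation}\label{eq:psi}
\psi_c(\theta)=-\sum_{j}\kappa_{c,j}\theta_j+\beta_c\theta_c^2+\int_{\Rp}\big(e^{-\ip{\theta}{r}}-1+\theta_cr_c\ind_{r_c\le1}\big)\nu_c(\dd r).
\end{equation}
Here $\beta_c\ge0$, $\kappa_{c,j}\ge0$ for $j\ne c$, and $\nu_c$ integrates $\varphi_c(r):=(r_c^2\wedge1)+\sum_{j\ne c}(r_j\wedge1)$.

The process carries a genealogy. There are populations $\Zc(t)$ with $\Leb(\Zc(t))=Z(t)$, and for $s<t$ each particle of $\Zc(t)$ has a unique ancestor in $\Zc(s)$. Ancestry is measurable and transitive, and $\F_t$ records it up to time $t$. For fixed $s<t$ and Borel $A\subseteq\Zc(s)$, let $M(A)\in\Rp$ be the Lebesgue measure of the time $t$ descendants of $A$. We use the branching property in the same form as \cite[Section 6]{JL}:
\begin{quote}
(B)\quad Given $\F_s$, the random measure $M$ takes independent values on disjoint sets, and $M(A)$ is distributed as $Z(t-s)$ under $P_{\Leb(A)}$.
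\end{quote}
On a finite set of times, such a genealogy may be built as in \cite{BLG}. For each step, of length $\Delta$ say, take new independent $\Rp$-valued subordinators $\sigma^i$ with exponents $u_i(\Delta,\cdot)$. Give the type $i$ particles in $(0,y]$ an interval of type $j$ children of length $\sigma^i_j(y)$, placed after the children of the types preceding $i$.

\subsection{Labelled forests}
Let $\mathbb{H}^k(m)$ be the set of rooted forests in which every vertex $v$ has a type $\tau(v)$ and all leaves lie in generation $m$. The leaves are labelled bijectively by the pairs $(i,j)$ with $j\le k_i$, and leaf $(i,j)$ has type $i$. Forests are taken up to isomorphism preserving types and labels. We write $V^{(\ell)}$ for generation $\ell$. The multi-indices $\rho$ and $\mu(v)$ count by type the roots and the children of $v$ respectively.

Fix a mesh $\ts=(0=t_0<\cdots<t_m=T)$ and put $\Delta t_\ell=t_{\ell+1}-t_\ell$. An array $\bb\in\Zc(T)^k$ with distinct entries has an ancestral forest $\For_\ts(\bb)\in\mathbb{H}^k(m)$, whose generation $\ell$ consists of the time $t_\ell$ ancestors of its entries. Arrays with repeated entries have volume zero. Define
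\[
\Vol_\ts(\Hc):=\text{the volume of }\{\bb\in\Zc(T)^k:\For_\ts(\bb)=\Hc\}.
\]

\subsection{The laws of ancestral forests}
For $\alpha\ne0$ and $\theta\in(0,\infty)^d$, set
\[
w_c^\alpha(t,\theta):=(-1)^{|\alpha|-1}D^\alpha u_c(t,\theta),
\]
with derivatives taken in $\theta$. Differentiating the Laplace transform gives, as $h\downarrow0$,
\begin{equation}\label{eq:small}
P_{h\ee_c}\big[Z(t)^\alpha e^{-\ip{\theta}{Z(t)}}\big]=(-1)^{|\alpha|}D^\alpha e^{-hu_c(t,\theta)}=e^{-hu_c(t,\theta)}\big(hw_c^\alpha(t,\theta)+O(h^2)\big),
\end{equation}
the last factor being a polynomial in $h$. Thus $w_c^\alpha\ge0$. Since $D^{\ee_j}w_c^\alpha=-w_c^{\alpha+\ee_j}$, it is also non-increasing in each $\theta_j$. At a boundary point $\theta$ of $\Rp$ we define it as the increasing limit, possibly infinite, along $\theta+\varepsilon\ind$ as $\varepsilon\downarrow0$. When $\theta\succ\alpha$ this agrees with the ordinary derivative.

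The \emph{energy} of $\Hc\in\mathbb{H}^k(m)$ is
\begin{equation}\label{eq:energy}
\En_{\ts,x}(\Hc,\lambda):=x^\rho\prod_{\ell=0}^{m-1}\prod_{v\in V^{(\ell)}}w_{\tau(v)}^{\mu(v)}\big(\Delta t_\ell,u(T-t_{\ell+1},\lambda)\big).
\end{equation}
This is the energy of \cite{JL}, because the sum of $|\mu(v)|-1$ over the internal vertices is $|k|-|\rho|$. Let $\P_x^{k,T}$ and $\Q_x^{\lambda,T}$ be the extensions of $P_x$ that sample from $\Zc(T)$ as in Section \ref{sec:po}.

\begin{thm}[{\cite[Theorems 3.3 and 3.4]{JL}}]\label{thm:forest}
For $x,\lambda\in\Rp$ and $\Hc\in\mathbb{H}^k(m)$,
\begin{align}
\Q_x^{\lambda,T}\big(\Sc=k,\For_\ts(\bb)=\Hc\big)&=\frac{\lambda^k}{k!}e^{-\ip{x}{u(T,\lambda)}}\En_{\ts,x}(\Hc,\lambda),\label{eq:Q}\\
\P_x^{k,T}\big(Z(T)\succ k,\For_\ts(\bb)=\Hc\big)&=\int\pi^k(\dd\lambda)\frac{\lambda^k}{k!}e^{-\ip{x}{u(T,\lambda)}}\En_{\ts,x}(\Hc,\lambda).\label{eq:P}
\end{align}
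If $\Q_x^{\lambda,T}(\Sc=k)>0$, then
\begin{equation}\label{eq:gibbs}
\Q_x^{\lambda,T}\big(\For_\ts(\bb)=\Hc\,\big|\,\Sc=k\big)=\frac{\En_{\ts,x}(\Hc,\lambda)}{\sum_{\mathcal{I}\in\mathbb{H}^k(m)}\En_{\ts,x}(\mathcal{I},\lambda)}.
\end{equation}
\end{thm}

We deduce this theorem, and the one in the next section, from the following identity.

\begin{thm}\label{thm:vol}
For $x,\lambda\in\Rp$ and $\Hc\in\mathbb{H}^k(m)$,
\begin{equation}\label{eq:vol}
P_x\big[e^{-\ip{\lambda}{Z(T)}}\Vol_\ts(\Hc)\big]=e^{-\ip{x}{u(T,\lambda)}}\En_{\ts,x}(\Hc,\lambda).
\end{equation}
\end{thm}

\section{The local coalescent structure}\label{sec:local}

A tree of a forest in $\mathbb{H}^k(1)$ is a \emph{stick} if it has a single leaf, of the same type as its root. Let $0\ne\alpha\le k$ with $\alpha\ne\ee_c$. Write $\Hc^k_{c,\alpha}$ for the forest in which the leaves $(i,j)$ with $j\le\alpha_i$ form one tree with a root of type $c$, and all other trees are sticks.

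We assume $x\succ k$. This is implicit in \cite{JL}, where the rates involve division by the masses of the sampled types. Let $T_x^\#\nu_c$ be the image of $\nu_c$ under the map $r\mapsto s$ given by $s_j=r_j/(x_j+r_j)$. Coordinates with $k_j=0$ play no role below, and we may read $0/0$ as $0$ in them.

\begin{thm}[{\cite[Theorem 4.2]{JL}}]\label{thm:rate}
If $x\succ k$, then
\begin{multline}\label{eq:rate}
\lim_{t\downarrow0}\frac1t\,\P_x^{k,t}\big(Z(t)\succ k,\For_{(0,t)}(\bb)=\Hc^k_{c,\alpha}\big)\\
=\sum_{j\ne c}\ind_{\alpha=\ee_j}\kappa_{c,j}\frac{x_c}{x_j}+\ind_{\alpha=2\ee_c}\frac{2\beta_c}{x_c}+x_c\int_{[0,1]^d}s^\alpha(1-s)^{k-\alpha}\,T_x^\#\nu_c(\dd s).
\end{multline}
For a forest with two or more trees that are not sticks, the corresponding limit is zero.
\end{thm}

The right side of \eqref{eq:rate} is the merger rate of a multitype $\Lambda$-coalescent whose parameters depend on $x$.

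\section{Proof of the Poissonization theorem}\label{sec:poproof}

\begin{proof}[Proof of Theorem \ref{thm:po}]
Condition on the outcome $\omega$ under $P$. On $\{Z\succ k\}$, the uniform sample has density $Z^{-k}$ on $\Zc^k$. The Poisson sample has size $k$ with probability $\lambda^kZ^ke^{-\ip{\lambda}{Z}}/k!$, and is then uniform. Let $\Vol(A)$ be the volume of $\{\bb\in\Zc^k:(\omega,\bb)\in A\}$, which vanishes unless $Z\succ k$. Then
\begin{align}
\P^k(A,Z\succ k)&=P\big[Z^{-k}\Vol(A);Z\succ k\big],\label{eq:densP}\\
\Q^\lambda(A,\Sc=k)&=\frac{\lambda^k}{k!}P\big[e^{-\ip{\lambda}{Z}}\Vol(A)\big].\label{eq:densQ}
\end{align}
By the gamma integral, $\int\pi^k(\dd\lambda)\lambda^ke^{-\ip{\lambda}{z}}=k!\,z^{-k}$ for $z\succ k$. So \eqref{eq:po} follows from Tonelli's theorem.

If another measure $\pi$ satisfies \eqref{eq:po}, apply it to the sure event and to deterministic populations of mass $z\in(0,\infty)^d$. This shows that $\lambda^k\pi(\dd\lambda)$ has Laplace transform $k!\,z^{-k}$, which determines $\pi$ on $\{\lambda\succ k\}$.
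\end{proof}

\section{Proofs of the forest formulas}\label{sec:distproof}

\subsection{One generation}
Fix $s<t$. For $\alpha\ne0$ and Borel $A\subseteq\Zc(s)$, let $M^{[\alpha]}(A)$ be the volume of the arrays in $\Zc(t)^\alpha$ whose entries all descend from one and the same particle of $A$. This defines a finite measure on $\Zc(s)$.

Let $I$ run over the dyadic intervals of length $2^{-n}$ in each copy of $(0,\infty)$. Then $\sum_IM(A\cap I)^\alpha$ is the volume of the arrays whose ancestors all lie in a single set $A\cap I$. These sets of arrays decrease with $n$, and any two distinct ancestors are eventually separated. Hence
\begin{equation}\label{eq:diag}
\sum_IM(A\cap I)^\alpha\ \downarrow\ M^{[\alpha]}(A)\qquad\text{as }n\to\infty.
\end{equation}
In particular, $M^{[\alpha]}(A)$ is a function of the restriction of $M$ to $A$.

\begin{lem}\label{lem:one}
Let $V$ be a finite set, and give each $v\in V$ a type $c_v$ and a multi-index $\alpha_v\ne0$. Let $g\ge0$ be a function of $y\in\prod_v\Zc_{c_v}(s)$, jointly measurable in $y$ and $\F_s$, which vanishes unless the $y_v$ are distinct. Then for $\theta\in\Rp$,
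\begin{multline}\label{eq:one}
P_x\Big[e^{-\ip{\theta}{Z(t)}}\int g(y)\prod_{v}M^{[\alpha_v]}(\dd y_v)\,\Big|\,\F_s\Big]\\
=e^{-\ip{Z(s)}{u(t-s,\theta)}}\prod_{v}w_{c_v}^{\alpha_v}(t-s,\theta)\int g(y)\,\dd y.
\end{multline}
\end{lem}

\begin{proof}
Work under the conditional law of $M$ given $\F_s$, denoted by $P$, so that $\Zc(s)$ and $g$ are deterministic. We may assume $\theta\in(0,\infty)^d$, since every factor evaluated at $\theta+\varepsilon\ind$ increases to its value at $\theta$ as $\varepsilon\downarrow0$. We omit the arguments $(t-s,\theta)$.

Let $A\subseteq\Zc_c(s)$ have measure $a$, and let $h_I\le2^{-n}$ be the measure of $A\cap I$. By (B), applied to $A\setminus I$ and $A\cap I$, and by \eqref{eq:small},
\begin{align*}
P\Big[e^{-\ip{\theta}{M(A)}}\sum_IM(A\cap I)^\alpha\Big]&=\sum_Ie^{-(a-h_I)u_c}\,e^{-h_Iu_c}\big(h_Iw_c^\alpha+O(h_I^2)\big)\\
&=e^{-au_c}\big(aw_c^\alpha+O(2^{-n})\big).
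\end{align*}
The integrand is at most $e^{-\ip{\theta}{M(A)}}M(A)^\alpha$, which is bounded. So \eqref{eq:diag} gives
\begin{equation}\label{eq:single}
P\big[e^{-\ip{\theta}{M(A)}}M^{[\alpha]}(A)\big]=e^{-au_c}\,a\,w_c^\alpha.
\end{equation}

Now let $g$ be the indicator of a box $\prod_vA_v$ with pairwise disjoint sides. By (B), the left side of \eqref{eq:one} is a product. It has one factor \eqref{eq:single} for each $A_v$, and one factor $e^{-\ip{\Leb(A')}{u}}$ for the rest $A'$ of $\Zc(s)$. This product is the right side of \eqref{eq:one}.

Finally, both sides of \eqref{eq:one} are integrals of $g$ against finite measures. Countably many boxes with disjoint sides cover the distinct tuples. The Borel sub-boxes of each again have disjoint sides, and form a generating $\pi$-system. So the two measures agree on the distinct tuples.
\end{proof}

\subsection{Removing the leaves}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
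We induct on $m$, for all $k$, $\lambda$ and meshes at once. When $m=0$ we have $T=0$ and $\rho=k$, and both sides of \eqref{eq:vol} equal $x^ke^{-\ip{\lambda}{x}}$.

Let $m\ge1$, $V=V^{(m-1)}$ and $\ts'=(t_0,\ldots,t_{m-1})$. Delete the leaves of $\Hc$, and fix any labelling of $V$ that respects types, to obtain a labelled forest $\Hc'$ of height $m-1$. An array $\bb$ has forest $\Hc$ exactly when two conditions hold:
\begin{itemize}
\item for each $v\in V$, the entries indexed by the children of $v$ have a common ancestor $y_v\in\Zc_{\tau(v)}(t_{m-1})$;
\item the $y_v$ are distinct, and $\For_{\ts'}(y)=\Hc'$.
\end{itemize}
Let $g(y)$ be the indicator of the second condition, which is determined by $\F_{t_{m-1}}$. Taking $s=t_{m-1}$ and $t=T$, we have by Fubini's theorem
\[
\Vol_\ts(\Hc)=\int g(y)\prod_{v\in V}M^{[\mu(v)]}(\dd y_v),\qquad\Vol_{\ts'}(\Hc')=\int g(y)\,\dd y.
\]
With $\lambda'=u(\Delta t_{m-1},\lambda)$, Lemma \ref{lem:one} therefore gives
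\[
P_x\big[e^{-\ip{\lambda}{Z(T)}}\Vol_\ts(\Hc)\big]=P_x\big[e^{-\ip{\lambda'}{Z(t_{m-1})}}\Vol_{\ts'}(\Hc')\big]\prod_{v\in V}w_{\tau(v)}^{\mu(v)}(\Delta t_{m-1},\lambda).
\]
Apply the induction hypothesis to the expectation on the right. Since $u(t_{m-1}-t_\ell,\lambda')=u(T-t_\ell,\lambda)$ for $\ell\le m-1$, the result is \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
Substituting \eqref{eq:vol} in \eqref{eq:densQ} gives \eqref{eq:Q}. Then \eqref{eq:P} follows from \eqref{eq:po}, and \eqref{eq:gibbs} follows on dividing \eqref{eq:Q} by its sum over all forests.
\end{proof}

\section{Proof of the local coalescent structure}\label{sec:localproof}

\subsection{Preliminaries}
The integrand in \eqref{eq:psi} equals
\[
\big(e^{-\theta_cr_c}-1+\theta_cr_c\ind_{r_c\le1}\big)+e^{-\theta_cr_c}\big(e^{-\sum_{j\ne c}\theta_jr_j}-1\big),
\]
so its modulus is at most a constant times $(1+|\theta|^2)\varphi_c(r)$. Hence $\psi$ is continuous on $\Rp$, vanishes at $0$, and grows at most quadratically. Each $\theta$-derivative of the integrand is $O(\varphi_c(r))$, locally uniformly in $\theta\in(0,\infty)^d$. So $\psi$ is smooth there, and for $\alpha\ne0,\ee_c$,
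\begin{equation}\label{eq:Dpsi}
(-1)^{|\alpha|}D^\alpha\psi_c(\theta)=\gamma+\int r^\alpha e^{-\ip{\theta}{r}}\nu_c(\dd r),\qquad\gamma:=\sum_{j\ne c}\ind_{\alpha=\ee_j}\kappa_{c,j}+\ind_{\alpha=2\ee_c}2\beta_c.
\end{equation}
For $\lambda\in(0,\infty)^d$, the solution of \eqref{eq:ode} is jointly smooth near $(0,\lambda)$, being the flow of a smooth vector field. Consequently, as $t\downarrow0$,
\begin{equation}\label{eq:expand}
w_c^{\ee_c}(t,\lambda)=1+O(t),\qquad w_c^\alpha(t,\lambda)=t(-1)^{|\alpha|}D^\alpha\psi_c(\lambda)+O(t^2)\quad(\alpha\ne0,\ee_c).
\end{equation}

Put $U=\{z\in\Rp:z\succ k\}$. The next lemma provides tightness in $U$.

\begin{lem}\label{lem:tight}
For $x\in U$ and $\varepsilon>0$, there is a compact $K\subset U$ with
\[
\limsup_{t\downarrow0}t^{-1}P_x(Z(t)\notin K)\le\varepsilon.
\]
\end{lem}

\begin{proof}
For $q>0$ and a type $i$, let $Y=e^{-qZ_i(t)}-e^{-qx_i}$. Expanding the square and using \eqref{eq:ode},
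\[
\lim_{t\downarrow0}t^{-1}P_x[Y^2]=e^{-2qx_i}\ip{x}{\psi(2q\ee_i)-2\psi(q\ee_i)}=:\delta_i(q).
\]
By the properties of $\psi$ above, $\delta_i(q)\to0$ as $q\to0$, and also as $q\to\infty$ when $x_i>0$.

If $qx_i\le1/2$ and $qZ_i(t)>1$, then $|Y|\ge e^{-1/2}-e^{-1}>1/5$. If $qx_i\ge2$ and $qZ_i(t)<1$, then $|Y|\ge e^{-1}-e^{-2}>1/5$. Let $K$ be the set of $z\in\Rp$ with $z_i\le1/p$ for all $i$, and $z_i\ge p$ whenever $k_i>0$. For small $p>0$, Chebyshev's inequality with $q=p$ and $q=1/p$ bounds the upper limit in question by
\[
25\sum_i\delta_i(p)+25\sum_{i:k_i>0}\delta_i(1/p).
\]
This tends to zero with $p$.
\end{proof}

\subsection{The merger rates}
We use the continuity theorem in the following form: finite measures on $\Rp$ converge weakly to a finite measure if their Laplace transforms converge to its transform at every point of $\Rp$. See \cite[Theorem 5.3]{Kal} for probability measures; the general case follows by normalising.

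\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\Hc=\Hc^k_{c,\alpha}$, and define measures on $U$ by
\begin{align*}
\eta_t(\dd z)&=t^{-1}\,\P_x^{k,t}\big(\For_{(0,t)}(\bb)=\Hc,\ Z(t)\in\dd z\big),\\
\int f\,\dd\eta&=\gamma\,\frac{x_c}{x^\alpha}f(x)+x_c\int f(x+r)\frac{r^\alpha x^{k-\alpha}}{(x+r)^k}\,\nu_c(\dd r).
\end{align*}
The assertion \eqref{eq:rate} is precisely that $\eta_t(U)\to\eta(U)$.

Fix $\lambda\in(0,\infty)^d$. By \eqref{eq:densP} and \eqref{eq:vol},
\[
\int z^ke^{-\ip{\lambda}{z}}\eta_t(\dd z)=\frac1te^{-\ip{x}{u(t,\lambda)}}x_cx^{k-\alpha}\,w_c^\alpha(t,\lambda)\prod_jw_j^{\ee_j}(t,\lambda)^{k_j-\alpha_j}.
\]
By \eqref{eq:expand} and \eqref{eq:Dpsi}, as $t\downarrow0$ this converges to
\[
e^{-\ip{x}{\lambda}}x_cx^{k-\alpha}\Big(\gamma+\int r^\alpha e^{-\ip{\lambda}{r}}\nu_c(\dd r)\Big)=\int z^ke^{-\ip{\lambda}{z}}\eta(\dd z).
\]
The continuity theorem shows that $z^ke^{-\ip{\ind}{z}}\eta_t(\dd z)$ converges weakly on $\Rp$ to $z^ke^{-\ip{\ind}{z}}\eta(\dd z)$. The weight is continuous and positive on the relatively open set $U$. Hence $\int f\,\dd\eta_t\to\int f\,\dd\eta$ for every continuous $f$ with compact support in $U$.

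Letting $f\uparrow1$ gives $\liminf\eta_t(U)\ge\eta(U)$. For the reverse bound, take $K$ from Lemma \ref{lem:tight} and choose $f$ with $\ind_K\le f\le1$. Then
\[
\eta_t(U)\le\int f\,\dd\eta_t+t^{-1}P_x(Z(t)\notin K),
\]
so $\limsup\eta_t(U)\le\eta(U)+\varepsilon$. Since $\varepsilon$ is arbitrary, this proves \eqref{eq:rate}.

If $\Hc$ has two or more trees that are not sticks, its energy is $O(t^2)$ by \eqref{eq:expand}, and the same argument applies with $\eta=0$.
\end{proof}

\end{document}
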